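\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\let\ge=\geqslant
\let\le=\leqslant
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\At}{\widetilde{A}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Factorisation in Permutation Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study Cameron's algebra $A(G)$ of a permutation group $G$ with no
  finite orbits, which Pouzet showed to be an integral domain. We prove
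  Cameron's stronger conjecture that the constant function $\varepsilon$
  of degree one is prime; indeed, so is every non-zero homogeneous
  element of degree one. We then show that $A(G)$ is a Krull domain and
  find its class group. When $G$ is oligomorphic and amenable, we decide
  when $A(G)$ is a polynomial algebra: it always is if $G$ has no proper
  open subgroup of finite index. Lastly, we prove Gilbey's
  Ramsey-ordering conjecture for oligomorphic groups and show that it
  is false in general.
\end{abstract}

\section{Introduction}

The invariant functions on the finite subsets of an infinite
set~$\Omega$, under a permutation group~$G$, form a graded
algebra~$A(G)$. This was introduced by Cameron~\cite{Cam81} as a tool
for studying the number $n_k$ of orbits on $k$-sets. Writing
$\varepsilon$ for the characteristic function of the singletons, he
proposed two conjectures, of which the first implies the second.

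\begin{conjecture}
  \label{conj:prime}
  When all orbits of $G$ on $\Omega$ are infinite,
  $A(G)/(\varepsilon)$ is an integral domain.
\end{conjecture}

\begin{conjecture}
  \label{conj:domain}
  When all orbits of $G$ on $\Omega$ are infinite, $A(G)$ is an
  integral domain.
\end{conjecture}

Cameron~\cite{Cam97} showed that $A(G)$ is a polynomial algebra when $G$
is oligomorphic and finite sets have a suitable decomposition into
connected components. He also showed that both conjectures pass from a
point stabiliser to a transitive group~\cite{Cam98}.
Gilbey~\cite{Gilbey} proved that there are no zero-divisors in degree
one, and that oligomorphic wreath-$A$-like groups have polynomial
algebras and so satisfy Conjecture~\ref{conj:prime}.
Pouzet~\cite{Pouzet} then proved Conjecture~\ref{conj:domain} in full,
using Ramsey's theorem. Later, Falque and Thi\'ery~\cite{FT} described
$A(G)$ by means of invariants of a finite group when $n_k$ is
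polynomially bounded. As far as we know, Conjecture~\ref{conj:prime} has
remained open.

We begin by constructing a polynomial algebra $R$ which contains $A(G)$
for every $G$ without finite orbits; this also gives a short new proof
of Conjecture~\ref{conj:domain}. The use of derivations for such a
purpose comes from Erman, Sam and Snowden~\cite{ESS}. By lifting
factorisations from $R$ we prove Conjecture~\ref{conj:prime}, with no
further hypothesis, and show that $A(G)$ is integrally closed
(Theorem~\ref{thm:prime}). The same method measures exactly how far
$A(G)$ is from having unique factorisation (Theorem~\ref{thm:class}).

One might hope that $A(G)$ is itself a polynomial algebra for
oligomorphic~$G$, once finite quotients of $G$ have been taken into
account. We prove this for all amenable groups
(Theorem~\ref{thm:amenable}), and give a non-amenable counterexample.
We then return to the conjecture on Ramsey orderings which Gilbey
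proposed as a route to Conjecture~\ref{conj:domain}, and settle it
(Theorem~\ref{thm:ramsey}). The last section records some consequences
for the sequence $(n_k)$ and what we have not been able to decide.

\section{The set algebra and its invariants}

Throughout, $K$ is a field of characteristic~$0$. The \emph{set algebra}
$S=S(\Omega)$ consists of the $K$-valued functions on finite subsets
of~$\Omega$ which vanish on all sets of sufficiently large size, with
the product
$$(fg)(X)=\sum_{Y\subseteq X}f(Y)g(X\setminus Y).$$
It is graded by the size of the sets. The degree of a non-zero element
of a graded algebra is that of its highest component, and a
subscript~$+$ denotes the sum of the components of positive degree. A
\emph{polynomial algebra} is one freely generated by a possibly infinite
family of homogeneous elements of positive degree.

A permutation $\sigma$ acts on $S$ by $(\sigma f)(Y)=f(\sigma^{-1}Y)$,
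and $A(G)$ is the subalgebra fixed by~$G$. We call $G$
\emph{oligomorphic} if every $n_k$ is finite. We give $G$ the topology
of pointwise convergence, so a subgroup is open when it contains the
pointwise stabiliser of a finite set. We often use Neumann's
lemma~\cite{Neumann}: if $G$ has no finite orbits and $Y,F$ are finite
sets, then some image of $Y$ under $G$ is disjoint from~$F$. This
hypothesis is inherited by subgroups of finite index.

Restriction from $\Omega$ to a subset is a homomorphism of set algebras.
Let $\nil$ be the set of $f\in S$ whose restriction to $\Omega\setminus
F$ is zero for some finite~$F$. This is a graded ideal contained
in~$S_+$. We put
$$R=S/\nil,$$
and write $\bar f$ for the image of $f$ in~$R$. Deleting finitely many
points of $\Omega$ does not change~$R$.

For a finite set $Y$, the \emph{link} $f_Y\in S$ is given by
$f_Y(Z)=f(Y\cup Z)$ if $Y\cap Z=\emptyset$, and $f_Y(Z)=0$ otherwise.
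We have
\begin{equation}
  \label{eq:link}
  (fg)_Y\equiv\sum_{Z\subseteq Y}f_Z\,g_{Y\setminus Z}\pmod{\nil},
\end{equation}
since the two sides agree on subsets of $\Omega\setminus Y$.

\section{A universal polynomial algebra}
\label{sec:R}

Pouzet's work shows that $R$ is an integral domain. We need the
following stronger statement.

\begin{theorem}
  \label{thm:R}
  $R$ is a polynomial algebra. In particular, it is a unique
  factorisation domain whose group of units is $K^\times$.
\end{theorem}

\begin{proof}
  Given a linear map $\lambda\colon S\to K$ vanishing on $\nil$, define
  $D_\lambda\colon S\to S$ by
  \begin{equation}
    \label{eq:D}
    (D_\lambda f)(Y)=\lambda(f_Y).
  \end{equation}
  If $f$ restricts to zero on $\Omega\setminus F$, then $f_Y\in\nil$
  whenever $Y\cap F=\emptyset$. Thus $D_\lambda$ preserves $\nil$ and
  acts on~$R$.

  Suppose that $\lambda$ also vanishes on $1$ and on $S_+^2$, so that
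  $\lambda(fg)=\lambda(f)g(\emptyset)+f(\emptyset)\lambda(g)$. Applying
  $\lambda$ to~\eqref{eq:link} gives
  $$D_\lambda(fg)(Y)=\sum_{Z\subseteq Y}
    \bigl(\lambda(f_Z)\,g(Y\setminus Z)
    +f(Z)\,\lambda(g_{Y\setminus Z})\bigr),$$
  which says that $D_\lambda$ is a derivation.

  Choose homogeneous elements $z_i\in R_+$ giving a basis of
  $R_+/R_+^2$. They generate $R$, by induction on degree. The
  coordinate functionals of this basis yield derivations $D_i$ of~$R$.
  Here $D_i$ lowers degrees by $\deg z_i$, and so $D_iz_j=\delta_{ij}$
  whenever $\deg z_j\le\deg z_i$.

  If the $z_i$ are algebraically dependent, take a non-trivial
  homogeneous relation $P(z)=0$ of least degree. Let $z_i$ have
  greatest degree among the variables occurring in~$P$. Applying $D_i$
  gives $(\partial P/\partial z_i)(z)=0$. In characteristic~$0$ this is
  a non-trivial relation of smaller degree, a contradiction.
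\end{proof}

\section{Factorisation}

In this section $G$ is any permutation group on $\Omega$ with no finite
orbits.

\subsection{Prime elements}

Our aim is the following theorem, which contains
Conjecture~\ref{conj:prime}.

\begin{theorem}
  \label{thm:prime}
  The map $f\mapsto\bar f$ embeds $A(G)$ in $R$, and $A(G)$ is the
  intersection of $R$ with the field of fractions of $A(G)$.
  Consequently $A(G)$ is integrally closed, and every non-zero
  homogeneous element of degree one, in particular $\varepsilon$, is
  prime in $A(G)$.
\end{theorem}

A factor of an invariant function need not be invariant, so we work in a
larger set. Let $T$ consist of the non-zero $f\in S$ for which the line
$Kf$ has only finitely many images under~$G$.

\begin{proposition}
  \label{prop:lift}
  The set $T$ is a multiplicative monoid, and $f\mapsto\bar f$ embeds it
  in $R\setminus\{0\}$. If $f\in T$, then every divisor of $\bar f$
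  in~$R$ is the image of an element of~$T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
  The embedding exists because $A(G)\setminus\{0\}\subseteq T$. Let
  $f,g\in A(G)$ be non-zero, and suppose that $\bar g$ divides $\bar f$
  in~$R$. By the proposition, $f=gh$ for some $h\in T$. For $\sigma\in
  G$ we have $g\cdot\sigma h=gh$, and cancellation in $T$ gives $\sigma
  h=h$. So $h\in A(G)$. This proves the assertion about the field of
  fractions, and $A(G)$ is integrally closed because $R$ is.

  It also shows that $gA(G)=gR\cap A(G)$. If $g$ has degree one, it is
  irreducible in $R$, and hence prime in $R$ by Theorem~\ref{thm:R}.
  Thus $gA(G)$ is a prime ideal.
\end{proof}

The proposition rests on the fact that a factorisation in $R$ can be
lifted to $S$ in at most one way.

\begin{lemma}
  \label{lem:rigid}
  Let $p_1,\dots,p_r$ be pairwise non-associate irreducible elements
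  of~$R$, and let $a_1,\dots,a_r$ be positive integers. Let
  $P_i,P_i'\in S$ both have image $p_i$ and degree $\deg p_i$. If\/
  $\prod P_i^{a_i}=\prod(P_i')^{a_i}$, then $P_i=P_i'$ for all~$i$.
\end{lemma}

\begin{proof}
  Suppose not. If $P_i(Y)\ne P_i'(Y)$, then $(P_i-P_i')_Y$ has non-zero
  constant term and so is not in~$\nil$. We may therefore choose a
  minimal $Y$ for which the images $u_i\in R$ of the links
  $(P_i-P_i')_Y$ are not all zero. Then $Y\ne\emptyset$, so each
  non-zero $u_i$ has smaller degree than~$p_i$.

  Expand the links at $Y$ of the two products using~\eqref{eq:link}. By
  minimality, the terms involving only proper subsets of $Y$ agree
  in~$R$. The other terms give
  $$\sum_i a_iu_i\,p_i^{a_i-1}\prod_{j\ne i}p_j^{a_j}=0,
    \qquad\text{whence}\qquad
    \sum_i a_iu_i\prod_{j\ne i}p_j=0.$$
  By unique factorisation $p_i$ divides $u_i$ for each~$i$. Comparing
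  degrees, every $u_i$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
  Let $f\in T$. The family of sets on which $f$ is non-zero is invariant
  under a subgroup of finite index, so $f\notin\nil$ by Neumann's lemma.
  As $R$ is a domain, it follows that $T$ is closed under
  multiplication. If $f,f'\in T$ have the same image, then a subgroup
  of finite index fixing both lines acts on them by the same character.
  So $f-f'$ lies in $T\cup\{0\}$ and in $\nil$, and is zero.

  Now let $f\in T$ and write $\bar f=c\prod p_i^{a_i}$, with $c\in
  K^\times$ and the $p_i$ and $a_i$ as in the lemma. It suffices to lift
  each $p_i$ to~$T$. The stabiliser of $Kf$ permutes the lines $Kp_i$,
  so it has a subgroup $H$ of finite index with $\sigma
  p_i=\chi_i(\sigma)p_i$ for $\sigma\in H$, where the $\chi_i$ are
  characters of~$H$. Then $\sigma f=\prod\chi_i(\sigma)^{a_i}f$.

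  Lift each $p_i$ to some $P_i\in S$ of the same degree, and choose a
  finite $F$ such that $f=c\prod P_i^{a_i}$ on $\Omega\setminus F$. For
  $\sigma\in H$, the functions $P_i'=\chi_i(\sigma)^{-1}\sigma P_i$ also
  lift the $p_i$, and $f=c\prod(P_i')^{a_i}$ on $\Omega\setminus\sigma
  F$. The lemma, applied on $\Omega\setminus(F\cup\sigma F)$, shows that
  \begin{equation}
    \label{eq:partial}
    P_i(Y)=\chi_i(\sigma)^{-1}P_i(\sigma^{-1}Y)
    \quad\text{whenever $Y$ and $\sigma^{-1}Y$ both miss $F$.}
  \end{equation}
  For an arbitrary finite $Y$, use Neumann's lemma to find $\sigma\in H$
  such that $\sigma^{-1}Y$ misses $F$, and set
  $Q_i(Y)=\chi_i(\sigma)^{-1}P_i(\sigma^{-1}Y)$. Another choice $\tau$
  gives the same value, by~\eqref{eq:partial} for the set $\sigma^{-1}Y$
  and the element $\sigma^{-1}\tau$. It follows that $\sigma
  Q_i=\chi_i(\sigma)Q_i$ for all $\sigma\in H$, and that $Q_i=P_i$ on
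  $\Omega\setminus F$. So $Q_i$ is the required lift.
\end{proof}

\subsection{The class group}

A non-zero $f\in S$ is a \emph{semi-invariant} if $\sigma
f=\chi_f(\sigma)f$ for all $\sigma\in G$, where $\chi_f\colon G\to
K^\times$ is a character. Raising the non-zero values of $f$ to the
power $j\in\mathbb{Z}$ gives a semi-invariant $f^{[j]}$ of the same
degree, with character~$\chi_f^j$. Thus the characters of
semi-invariants form a group $X(G)$. By considering functions supported
on one orbit, we see that $X(G)$ consists exactly of the characters
which are trivial on the setwise stabiliser of some finite set.

By Proposition~\ref{prop:lift}, $T/K^\times$ is a free commutative
monoid, and $G$ permutes its basis with finite orbits. The
semi-invariants, taken up to scalars, are the fixed points. They
therefore form a free commutative monoid on the set $\mathcal{Q}$ of
products over these orbits. We call $q\in\mathcal{Q}$ \emph{ramified} if
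it divides every semi-invariant with character~$\chi_q$. (The model is
the Vandermonde determinant, which divides every alternating
polynomial.) Let $X_0(G)$ be the group generated by the $\chi_q$ with
$q$ unramified.

\begin{theorem}
  \label{thm:class}
  $A(G)$ is a Krull domain with class group $\Cl(A(G))\cong X_0(G)$.
  Moreover,
  $$X(G)=X_0(G)\times\bigoplus_{q\text{ ramified}}\langle\chi_q\rangle,$$
  and each $\chi_q$ in this sum has order two. In particular, if every
  character $G\to K^\times$ with open kernel is trivial (for instance,
  if $G$ is perfect), then $A(G)$ is a unique factorisation domain.
\end{theorem}

We use the standard description of Krull domains by divisor theories
\cite[sects.\ 2.4 and 2.10]{GHK}. Suppose that the non-zero elements of
a domain~$A$, modulo units, form a submonoid of a free commutative
monoid~$\mathcal{D}$. Suppose also that divisibility in $A$ agrees with
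divisibility in~$\mathcal{D}$, and that each basis element of
$\mathcal{D}$ is the greatest common divisor of finitely many elements
of~$A$. Then $A$ is a Krull domain, and $\Cl(A)$ is the group of
fractions of $\mathcal{D}$ modulo that of the submonoid. It is trivial
exactly when $A$ has unique factorisation.

\begin{proof}
  If $\chi_q=1$, the constant $1$ shows that $q$ is unramified. If
  $\chi_q^2\ne1$, then $q^{[2]}$ and $q^{[-1]}$ have the same degree as
  $q$ but characters different from~$\chi_q$, so $q$ divides neither.
  Their product has character $\chi_q$, and again $q$ is unramified.
  Hence $\chi_q$ has order two when $q$ is ramified. Such a $q$ occurs
  to an even power in each non-zero $f\in A(G)$: otherwise, removing it
  from $f$ would leave a semi-invariant of character $\chi_q$ which it
  does not divide.

  Let $\mathcal{D}$ be freely generated by the unramified $q$ and the
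  squares of the ramified~$q$. We have shown that the non-zero elements
  of $A(G)$ are, up to scalars, the elements of $\mathcal{D}$ with
  trivial character. So the two notions of divisibility agree. The
  squares of the ramified $q$ already lie in $A(G)$.

  Let $q$ be unramified. For each $r\in\mathcal{Q}$ dividing $q^{[-1]}$,
  we find a semi-invariant $w_r$ of character $\chi_q^{-1}$ which is not
  divisible by~$r$. Write $q^{[-1]}=r^aw$ with $r\nmid w$. If $r$ is
  ramified, then $a$ is even because $qq^{[-1]}\in A(G)$, and we take
  $w_r=w$. If not, we take $w_r=u^aw$, where $u$ has character $\chi_r$
  and $r\nmid u$. Now $q$ is the greatest common divisor of the
  invariants $qq^{[-1]}$ and~$qw_r$. Thus $A(G)$ is a Krull domain.

  A quotient $f/g$ of semi-invariants with the same character equals
  $fg^{[-1]}/gg^{[-1]}$, a quotient of invariants. So the quotients of
  invariants form the whole kernel of the character map from the free
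  abelian group on $\mathcal{Q}$ onto $X(G)$. Therefore $\Cl(A(G))$ is
  isomorphic to the image of the group of fractions of $\mathcal{D}$,
  which is $X_0(G)$. Elements of the kernel have even exponent at each
  ramified $q$, and this gives the direct decomposition.
\end{proof}

For example, if $K=\mathbb{C}$ and $\mathbb{Z}$ acts regularly, then
$X(\mathbb{Z})=\mathbb{C}^\times$. This has no direct factor of order
two, so $\Cl(A(\mathbb{Z}))\cong\mathbb{C}^\times$.

\section{Polynomial algebras: amenable groups}

\subsection{The structure theorem}

A topological group is \emph{amenable} if each of its continuous affine
actions on a non-empty compact convex subset of a locally convex space
has a fixed point. Open subgroups of amenable groups are
amenable~\cite{GH}. Examples include all groups with a dense locally
finite subgroup, and the automorphism groups of Fra\"\i ss\'e limits of
Ramsey classes of ordered structures. The latter have a fixed point in
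every compact space on which they act continuously~\cite{KPT}, so they
have no proper open subgroups of finite index.

Let $G$ be oligomorphic. An open subgroup has finitely many double
cosets, so an open normal subgroup has finite index. Put
$$\At(G)=\bigcup A(H),$$
where $H$ runs over the open normal subgroups of~$G$. The orbits of $H$
on $n$-sets are the classes of a $G$-invariant equivalence relation, and
there are only finitely many such relations. So in any given degree,
$\At(G)$ agrees with $A(H)$ for all sufficiently small~$H$, and is
finite-dimensional.

\begin{theorem}
  \label{thm:amenable}
  Let $G$ be oligomorphic and amenable, with no finite orbits. Then
  $\At(G)$ is a polynomial algebra. In particular, if $G$ has no proper
  open subgroup of finite index, then $A(G)$ is a polynomial algebra.
\end{theorem}

We will apply the criterion of Erman, Sam and Snowden \cite[Thms.\ 1.2
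and 2.2]{ESS}. A graded $K$-algebra $A$ with $A_0=K$ is a polynomial
algebra if and only if, for each non-zero homogeneous $f\in A_+$, there
is a homogeneous derivation $D$ of negative degree with $Df\ne0$. In
that case, any homogeneous lift of a basis of $A_+/A_+^2$ is a free
generating set.

Before giving the proof, we note what the theorem says about $A(G)$ in
general. As $G$ acts on each component of $\At(G)$ through a finite
group, Maschke's theorem provides a $G$-invariant graded complement
$M=\bigoplus M_n$ to $\At(G)_+^2$ in $\At(G)_+$. Write
$M_{\le d}=M_1\oplus\dots\oplus M_d$.

\begin{corollary}
  For $G$ oligomorphic and amenable with no finite orbits, $A(G)$ is the
  ring of invariants $\Sym(M)^G$. It is a polynomial algebra if and only
  if, for every $d$, the finite group induced by $G$ on $M_{\le d}$ is
  generated by pseudo-reflections.
\end{corollary}

\begin{proof}
  The theorem gives $\At(G)=\Sym(M)$. By the Chevalley--Shephard--Todd
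  theorem, the stated condition holds exactly when each
  $\Sym(M_{\le d})^G$ is a polynomial algebra. If so, a minimal
  generating set of $A(G)$ has no relations in any degree, as the two
  algebras agree up to degree~$d$. Conversely, $\Sym(M_{\le d})^G$ is a
  graded retract of $A(G)$, so its minimal generators remain linearly
  independent modulo $A(G)_+^2$. They are therefore algebraically
  independent if $A(G)$ is a polynomial algebra.
\end{proof}

\subsection{Bounded derivations}

We wish to average the derivations of section~\ref{sec:R}, and for this
they must be bounded. The algebra $\At(G)$ is defined over~$\mathbb{Q}$,
and whether it is polynomial is unaffected by extending the field, so we
take $K=\mathbb{R}$.

Let $B\subseteq S$ be the subalgebra of bounded functions, with the
supremum norm on each component $B_p$, and let $I=B_+$. In this
subsection $\nil$ stands for $\nil\cap B$. A \emph{functional} is a
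linear map $B\to\mathbb{R}$ which vanishes on $\nil$, is bounded on each
$B_p$, and is zero on $B_p$ for large~$p$. For a functional~$\mu$,
formula~\eqref{eq:D} defines an operator $D_\mu$ on $B$ which
preserves~$\nil$. We multiply functionals by the rule $\mu\nu=\mu\circ
D_\nu$. Since $(D_\nu f)_Y=D_\nu(f_Y)$, we have $D_{\mu\nu}=D_\mu
D_\nu$. So the product is associative, and its identity is evaluation
at~$\emptyset$.

A functional $\lambda$ is \emph{primitive} if it vanishes on $1$ and
on~$I^2$. As before, $D_\lambda$ is then a derivation. It follows that a
product of fewer than $k$ primitive functionals vanishes on $I^k$, and
that
\begin{equation}
  \label{eq:perm}
  (\lambda_1\dotsm\lambda_k)(h_1\dotsm h_k)
  =\sum_{\rho\in S_k}\prod_{i=1}^k\lambda_i(h_{\rho(i)})
\end{equation}
for primitive $\lambda_i$ and $h_i\in I$, the sum being over all
permutations of $\{1,\dots,k\}$.

Call an ultrafilter $U$ on the $p$-subsets of $\Omega$ \emph{escaping}
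if, for each point, it contains the family of $p$-sets missing that
point. We identify $U$ with the functional $f\mapsto\lim_{Y\to U}f(Y)$,
of degree~$p$. Let $\HH$ be the span of the escaping ultrafilters of all
degrees $p\ge0$.

\begin{proposition}
  \label{prop:order}
  Let $f\in B_n$, where $n\ge1$, take only finitely many values, and let
  $k\ge1$. If every product of fewer than $k$ primitive elements of\/
  $\HH$ vanishes on $f$, then $f\in I^k+\nil$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
  Let $f\in\At(G)$ be non-zero and homogeneous of degree $n\ge1$, fixed
  by the open normal subgroup~$H_0$. By Proposition~\ref{prop:lift},
  $f\notin\nil$, so $f\notin I^{n+1}+\nil$. By
  Proposition~\ref{prop:order}, there is a least $k\ge1$ such that some
  product of $k$ primitive elements of $\HH$ is non-zero on $f$, and
  then $f\in I^k+\nil$.

  Let $E_p$ be the quotient of $B_p$ by the closure of
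  $B_p\cap(I^2+\nil)$, and let $E=E_1\oplus\dots\oplus E_n$. This is a
  Banach space on which $G$ acts by isometries, and $E^*$ is the space
  of primitive functionals of degree at most~$n$. Modulo $\nil$, the
  function $f$ is a finite sum of products of $k$ homogeneous elements
  of~$I$. So \eqref{eq:perm} gives a symmetric element $t$ of the
  algebraic tensor power $E^{\otimes k}$, of total degree $n$, with
  \begin{equation}
    \label{eq:t}
    (\lambda_1\dotsm\lambda_k)(f)
    =\langle\lambda_1\otimes\dots\otimes\lambda_k,\,t\rangle
    \qquad(\lambda_i\in E^*).
  \end{equation}
  This equation shows that $t$ is non-zero and is determined by~$f$;
  hence $H_0$ fixes~$t$. Let $W\subseteq E$ be spanned by the
  contractions of $t$ with $k-1$ elements of~$E^*$. Then $W$ is
  non-zero, finite-dimensional, graded and $H_0$-invariant.
  By~\eqref{eq:t},
  \begin{equation}
    \label{eq:W}
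    \text{if $\lambda\in E^*$ and $D_\lambda f=0$, then $\lambda(W)=0$.}
  \end{equation}

  Let $E'$ consist of the $v\in E$ for which $\sigma\mapsto\sigma v$ is
  continuous in norm. This is a closed graded $G$-invariant subspace. It
  contains the image of every link $h_Y$ with $h\in\At(G)$, since such a
  link is fixed by an open subgroup. If $\lambda\in E^*$ vanishes on
  $E'$, then $D_\lambda f=0$. So $W\subseteq E'$, by \eqref{eq:W} and
  the Hahn--Banach theorem. The representation $H_0\to\mathrm{GL}(W)$ is
  therefore continuous. Its kernel is open, because a small
  neighbourhood of the identity in $\mathrm{GL}(W)$ contains no
  non-trivial subgroup. As $H_0$ is oligomorphic, the kernel has finite
  index, and so it contains an open normal subgroup $H_1$ of~$G$.

  Choose $p$ and $w\in W\cap E_p$ with $\|w\|=1$. The set
  $$\Lambda=\{\,\lambda\in(E_p')^*:\|\lambda\|\le1,\ \lambda(w)=1\,\}$$
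  is non-empty, convex and weak-$*$ compact. Each open normal subgroup
  $H$ of $G$ contained in $H_1$ acts on it continuously and affinely,
  and so fixes some $\lambda_H\in\Lambda$. Take a cluster point of the
  net $(\lambda_H)$ as $H$ decreases, and extend it to an element
  $\lambda\in E_p^*$. Then $D_\lambda$ is a derivation of $B$ of
  degree~$-p$, and $D_\lambda f\ne0$ by~\eqref{eq:W}.

  It remains to see that $D_\lambda$ preserves $\At(G)$. Let
  $h\in\At(G)$ be homogeneous of degree $m\ge p$. Once $H$ is small
  enough to fix $h$, the function $Y\mapsto\lambda_H(h_Y)$ on
  $(m-p)$-sets is $H$-invariant. Thus $D_\lambda h$ is in the pointwise
  closure of $\At(G)_{m-p}$, which is finite-dimensional and hence
  closed. The criterion quoted above now applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
  We first make $\HH$ into a Hopf algebra. The product of two escaping
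  ultrafilters is another, namely
  $(UU')(g)=\lim_{Y\to U}\lim_{Z\to U'}g(Y\cup Z)$. Order $\Omega$
  totally. If $U$ has degree $p$ and $J\subseteq\{1,\dots,p\}$, let
  $U_J$ be the image of $U$ under the map selecting the elements of a
  $p$-set in the positions~$J$. Then $U(gh)=\sum_JU_J(g)U_{J^c}(h)$. So
  for each $\mu\in\HH$ there is a unique
  $\Delta\mu=\sum\mu'\otimes\mu''$ in $\HH\otimes\HH$ with
  $\mu(gh)=\sum\mu'(g)\mu''(h)$ for all $g,h\in B$. By~\eqref{eq:link},
  $D_\mu(gh)=\sum D_{\mu'}g\cdot D_{\mu''}h$, so $\Delta$ is
  multiplicative. Thus $\HH$ is a connected graded cocommutative Hopf
  algebra, and the two meanings of `primitive' agree.

  Let $m_j$ be the $j$-fold product and $\Delta_j\colon\HH_+\to
  \HH_+^{\otimes j}$ the reduced $j$-fold coproduct. In any such Hopf
  algebra in characteristic~$0$, the map
  $\pi=\sum_{j\ge1}(-1)^{j-1}m_j\Delta_j/j$ projects $\HH_+$ onto the
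  primitive elements, and
  $\mu=\sum_{j\ge1}m_j\pi^{\otimes j}\Delta_j\mu/j!$ for $\mu\in\HH_+$;
  see \cite[sect.~3.8]{Cartier}. If $\mu$ vanishes on $I^k$, then
  $\Delta_j\mu=0$ for $j\ge k$, and so $\mu$ is a linear combination of
  products of fewer than $k$ primitive elements. Our hypothesis
  therefore implies that
  \begin{equation}
    \label{eq:kill}
    \text{every $\mu\in\HH$ which vanishes on $I^k$ vanishes on $f$.}
  \end{equation}

  We now use downward induction on~$k$. If $k>n$, then
  by~\eqref{eq:kill} every escaping ultrafilter vanishes on~$f$. This
  forces $f\in\nil$. Otherwise the support of $f$ would belong to an
  escaping ultrafilter, along which the limit would be one of the
  finitely many non-zero values of~$f$.

  Suppose that $k\le n$, and let $L$ be the space of primitive elements
  of $\HH$ of degree at most~$n$. The form
  $\Phi(\lambda_1,\dots,\lambda_k)=(\lambda_1\dotsm\lambda_k)(f)$ on $L$
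  is symmetric, by the hypothesis and because a commutator of primitive
  elements is primitive. We claim that its radical has finite
  codimension.

  Let $\HH(c,d)$ be the set of sums of at most $c$ terms $\pm U$, with
  each $U$ an escaping ultrafilter of degree at most~$d$. The escaping
  ultrafilters of each degree form a compact space, so $\HH(c,d)$ is
  compact for pointwise convergence on~$B$. Choose $c$ such that
  $n!\,\pi(U)\in\HH(c,n)$ for all $U$ of degrees $1,\dots,n$, as the
  formula for $\pi$ allows. Then $C=L\cap\HH(c,n)$ is compact and
  spans~$L$. Products of $k$ elements of $C$ lie in $\HH(c^k,kn)$, so
  $\Phi$ takes only finitely many values on~$C^k$.

  Moreover, $\Phi$ is continuous on~$C^k$. Indeed, let a net
  $(\lambda_1^\alpha,\dots,\lambda_k^\alpha)$ converge to
  $(\lambda_1,\dots,\lambda_k)$, and let $\mu$ be any cluster point of
  the products $\lambda_1^\alpha\dotsm\lambda_k^\alpha$ in the compact
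  set $\HH(c^k,kn)$. By~\eqref{eq:perm}, $\mu-\lambda_1\dotsm\lambda_k$
  vanishes on $I^k$, and so by~\eqref{eq:kill} it vanishes on~$f$. This
  proves continuity. A continuous function with finitely many values on
  the compact space $C^k$ is constant on each member of a finite cover
  by open boxes. So only finitely many different forms
  $\Phi(\lambda,\cdot,\dots,\cdot)$ arise from $\lambda\in C$, and the
  claim follows.

  Thus $\Phi$ is a symmetric form on a finite-dimensional quotient
  of~$L$. The dual of this quotient is spanned by the maps
  $$\lambda\mapsto\Phi(\lambda,\lambda_2,\dots,\lambda_k)=\lambda(w),
    \qquad w=D_{\lambda_2}\dotsm D_{\lambda_k}f,$$
  with the $\lambda_i\in L$ homogeneous. Each such $w$ is homogeneous
  and takes finitely many values, and those of degree zero may be
  discarded. By~\eqref{eq:perm}, some linear combination $P$ of products
  of $k$ of these functions satisfies
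  $(\lambda_1\dotsm\lambda_k)(P)=\Phi(\lambda_1,\dots,\lambda_k)$
  on~$L$. This remains true when $P$ is replaced by its component of
  degree~$n$. Now $P\in I^k$, the function $f-P$ takes finitely many
  values, and all products of at most $k$ primitive elements of $\HH$
  vanish on it. By induction $f-P\in I^{k+1}+\nil$, which completes the
  proof.
\end{proof}

\subsection{Two examples}

Our first example shows that amenability cannot be omitted from
Theorem~\ref{thm:amenable}. Partition the circle
$\mathbb{Q}/\mathbb{Z}$ into four dense colour classes, and let $G$ be
the group of all permutations preserving the colours and the circular
order. The structure is homogeneous, so $G$ is oligomorphic, and it has
no finite orbits.

\begin{proposition}
  This group has no proper open normal subgroup. Its algebra is a unique
  factorisation domain, but not a polynomial algebra.
\end{proposition}

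\begin{proof}
  A finite set can be moved into any arc, so an open normal subgroup $H$
  contains every element which fixes an arc pointwise. Given $\sigma\in
  G$, choose non-degenerate closed arcs $J$ and $J'$, with rational
  ends, such that $J'$ misses both $J$ and~$\sigma J$. By
  back-and-forth, some $\tau\in G$ agrees with $\sigma$ on $J$ and fixes
  $J'$ pointwise. Then $\tau$ and $\tau^{-1}\sigma$ lie in~$H$, so
  $H=G$. Theorem~\ref{thm:class} now gives unique factorisation.

  Let $x_i$ be the characteristic function of the singletons of
  colour~$i$. For $i<j<k$, let $v_{ijk}$ be $\pm1$ on a $3$-set with
  colours $i,j,k$, according to the orientation in which these occur,
  and zero elsewhere. Evaluating on a set with one point of each colour
  gives
  $$x_1v_{234}-x_2v_{134}+x_3v_{124}-x_4v_{123}=0.$$
  The value of an invariant of degree at most two depends only on the
  multiset of colours. The same is then true of each element of degree
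  three in the ideal $(x_1,x_2,x_3)$. So this ideal contains
  $x_4v_{123}$, but neither $x_4$ nor~$v_{123}$. In a polynomial
  algebra, however, homogeneous elements of degree one generate a prime
  ideal.
\end{proof}

For our second example, let $G$ be the automorphism group of the
countable universal homogeneous two-graph. Its orbits on $n$-sets are
the switching classes of $n$-vertex graphs, up to isomorphism. Mallows
and Sloane~\cite{MS} showed that these are equinumerous with the
\emph{even} graphs, those with all valencies even. Cameron asked whether
$A(G)$ is a polynomial algebra (see \cite{Cam97,CamJIS}). It is, and the
familiar duality between cuts and cycles gives the generators
explicitly.

Represent a graph on a set $Y$ by the function $\eta$ which is $-1$ on
edges and $1$ on non-edges. For a finite graph $\Gamma$, put
$$s_\Gamma(Y)=\sum_{\phi}\ \prod_{uv\in E(\Gamma)}\eta(\phi u,\phi v),$$
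summed over the bijections $\phi\colon V(\Gamma)\to Y$. The square-free
monomials in the $\eta(x,y)$ are a basis for the functions on labelled
graphs, so the $s_\Gamma$ are a basis for the isomorphism-invariant
functions. Switching at a vertex multiplies a monomial by $-1$ exactly
when that vertex has odd valency in it. Hence the $s_\Gamma$ with
$\Gamma$ even are a basis of $A(G)$. Directly from the definition,
$s_\Gamma s_{\Gamma'}=s_{\Gamma\sqcup\Gamma'}$. So $A(G)$ is freely
generated by the $s_\Gamma$ with $\Gamma$ connected and even.

\section{Ramsey orderings}

We recall the definitions from \cite[sect.~4]{Gilbey}. A \emph{Ramsey
ordering} of the orbits on $r$-sets, with parameter $N>r$, is a
well-ordering of these orbits together with sets $X_c\subseteq\Omega$ of
size at least~$N$, such that $X_c$ contains a member of the orbit $c$
but no member of a later orbit.

Suppose that $r=m+n$ with $m,n\ge1$, and that $N\ge2r$. The
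\emph{induced ordering} ranks an orbit $d$ on $m$-sets by the least $c$
for which $X_c$ contains a member of~$d$. This is also the least $c$
whose members have a subset in~$d$, and distinct $d$ give distinct~$c$
\cite[Prop.~4.2]{Gilbey}. The same applies to $n$-sets. For orbits $d$
on $m$-sets and $e$ on $n$-sets, let $d\vee e$ be the least orbit
containing the disjoint union of a member of $d$ and a member of~$e$.

\begin{conjecture}[{\cite[Conj.~4.4]{Gilbey}}]
  \label{conj:ramsey}
  Suppose that $G$ has no finite orbits and admits Ramsey orderings for
  all $r$ and~$N$. Then for all $m,n\ge1$, some Ramsey ordering on
  $(m+n)$-sets with $N\ge2(m+n)$ makes $d\vee e$ strictly increasing in
  each argument.
\end{conjecture}

\begin{theorem}
  \label{thm:ramsey}
  Conjecture~\ref{conj:ramsey} holds for oligomorphic groups. There is a
  group of countable degree which satisfies its hypotheses, but for
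  which its conclusion fails whenever $n\ge2$.
\end{theorem}

\subsection{The oligomorphic case}

We combine Pouzet's coding of sets by words~\cite{Pouzet} with the order
on words which Gilbey used for wreath-$A$-like groups.

\begin{proof}[Proof of the first assertion]
  Put $r=m+n$. Choose a finite set $V$ containing a member of every
  orbit on sets of size at most~$r$. By Neumann's lemma it has pairwise
  disjoint images $\sigma_1V,\sigma_2V,\dots$; call their
  union~$\Omega'$. Take the non-empty subsets of $V$ as letters. A
  finite $Y\subset\Omega'$ is uniquely of the form
  $\sigma_{i_1}a_1\cup\dots\cup\sigma_{i_s}a_s$ with $i_1<\dots<i_s$,
  and we give it the word $w(Y)=a_1\dotsm a_s$, of weight~$|Y|$. By
  Ramsey's theorem, we may pass to a subsequence of the $\sigma_i$ so
  that the orbit of $Y$ depends only on $w(Y)$ when $|Y|\le r$.

  Order the letters so that smaller sets come first, and let $o$ be the
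  least letter. Compare multisets of letters by the multiplicity of the
  greatest letter at which they differ. For words of equal weight, put
  $u<u'$ if $u$ has the smaller multiset of letters, or if the multisets
  agree and $u$ is lexicographically greater. Let $u\vee v$ be the least
  shuffle of $u$ and $v$ in this order. Then $o^j$ is the least word of
  weight $j$, and $u\vee o^j=uo^j$.

  We need two properties. First, $u<u'$ implies $u\vee v<u'\vee v$. This
  is clear if the multisets of $u$ and $u'$ differ. If they agree,
  writing $u$ in the positions occupied by $u'$ in $u'\vee v$ gives a
  lexicographically greater word. Secondly, for disjoint
  $Z,Z'\subset\Omega'$,
  \begin{equation}
    \label{eq:union}
    w(Z\cup Z')\ge w(Z)\vee w(Z').
  \end{equation}
  If no letter of $w(Z\cup Z')$ is split between $Z$ and $Z'$, the left
  side is a shuffle of $w(Z)$ and $w(Z')$. Otherwise the right side has
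  the smaller multiset, as each split letter is replaced by two smaller
  letters.

  For an orbit $c$ on sets of size at most $r$, let $w(c)$ be the least
  word of a member of $c$ inside~$\Omega'$. Order the orbits on $r$-sets
  by these words, and let $X_c$ be a set with word $w(c)o^N$. Let $Y$ be
  the part of $X_c$ corresponding to~$w(c)$. An $r$-subset of $X_c$
  meeting $Y$ in $Z$, with $j=|Y\setminus Z|$, has word
  $$w(Z)o^j=w(Z)\vee o^j\le w(Z)\vee w(Y\setminus Z)\le w(c).$$
  So we have a Ramsey ordering.

  By \eqref{eq:union} and monotonicity, $w(d\vee e)\ge w(d)\vee w(e)$.
  Equality holds, since a set with word $w(d)\vee w(e)$ does split into
  members of $d$ and~$e$. Minimising over $e$, the least orbit whose
  members have a subset in $d$ has word $w(d)\vee o^n$. Hence the
  induced ordering on $m$-set orbits is the ordering by $w(d)$, and
  likewise for $n$-sets. The strict monotonicity of $\vee$ on words now
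  gives the result.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of the second assertion]
  Consider finite sets in which each point $x$ has a level
  $\ell(x)\in\mathbb{N}$ and each $2$-subset has a colour
  $\kappa(x,y)\in\mathbb{N}$, subject to the rule that, for distinct
  $x,x',y$,
  \begin{equation}
    \label{eq:rule}
    \kappa(x,y)=\kappa(x',y)\quad\text{implies}\quad
    \kappa(x,x')\ge\ell(y).
  \end{equation}
  Two such structures can be amalgamated disjointly, by giving the new
  pairs distinct colours larger than all levels and colours present. Let
  $G$ be the automorphism group of the Fra\"\i ss\'e limit~$\Omega$. It
  has no finite orbits, and its orbits on finite sets are the
  isomorphism types.

  Given a finite structure, adjoin countably many points of level $0$,
  and give all new pairs a single colour larger than all levels and
  colours present. This respects~\eqref{eq:rule}. So each orbit on
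  $r$-sets is represented in an infinite subset of $\Omega$ in which
  only finitely many such orbits are represented. By a lemma of Cameron
  \cite[Prop.~1.10]{CamBook}, these finitely many orbits can be listed
  so that each is represented in an infinite subset representing no
  later one. Concatenate the countably many lists so obtained, keeping
  only the first occurrence of each orbit. The result is a Ramsey
  ordering for every~$N$, so $G$ satisfies the hypotheses.

  Suppose that the conclusion holds for some $m\ge1$ and $n\ge2$. Let
  $e$ be the least orbit on $n$-sets, let $k$ exceed all levels and
  colours in~$e$, and let $d$ be an orbit of $m$-sets whose points all
  have level~$k$. By monotonicity, $c=d\vee e$ is the least orbit whose
  members have a subset in~$d$. Take $Y\subset X_c$ in~$d$. For every
  $n$-subset $Z$ of $X_c\setminus Y$, the orbit of $Y\cup Z$ is neither
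  earlier nor later than $c$, so it is~$c$.

  A member of $c$ has exactly $m$ points of level $k$, and its other
  points form a member of~$e$. Hence every such $Z$ lies in $e$, and all
  colours within $X_c\setminus Y$ are less than~$k$. Also, the multiset
  of colours between $Y$ and $Z$ does not depend on~$Z$. Exchanging one
  point of $Z$, we see that the multiset of colours between $Y$ and a
  point $x\in X_c\setminus Y$ does not depend on~$x$. So for fixed $y\in
  Y$, the colour $\kappa(x,y)$ takes at most $m$ values. There are at
  least $m+2n$ points $x$, so $\kappa(x,y)=\kappa(x',y)$ for two of
  them. Now \eqref{eq:rule} gives $\kappa(x,x')\ge k$, a contradiction.
\end{proof}

\section{Integer sequences and remaining questions}

Let $G$ be oligomorphic with no finite orbits, and put
$\delta_k=n_k-n_{k-1}$. This is the dimension of $A(G)/(\varepsilon)$ in
degree~$k$. Cameron observed that the dimensions in a graded domain over
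$\mathbb{C}$ satisfy the inequality below (see~\cite{Pouzet}), so
Theorem~\ref{thm:prime} gives
$$\delta_{k+l}\ge\delta_k+\delta_l-1
  \qquad\text{whenever $\delta_k,\delta_l>0$.}$$
In particular, the positive integers $k$ with $n_k>n_{k-1}$ are closed
under addition. If $G$ is also amenable and has no proper open subgroup
of finite index, then Theorem~\ref{thm:amenable} gives
$\sum n_kx^k=\prod(1-x^j)^{-l_j}$ with every $l_j\ge0$. We have not
classified the groups with $n_k=n_{k+1}$.

Pouzet proved Conjecture~\ref{conj:domain} more generally, for the age
algebra of any relational structure in which each finite substructure
has a disjoint copy. Theorem~\ref{thm:prime} does not extend so far.
Split $\Omega$ into two infinite parts, and use three irreflexive binary
relations to record how many points of a pair lie in the first part. The
age algebra is spanned by $1$, $\varepsilon=x+y$ and the monomials of
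degree at least two in $K[x,y]$. In it, $\varepsilon$ divides
$(\varepsilon x)^2$ but not~$\varepsilon x$.

Nor can oligomorphy be dropped from the last assertion of
Theorem~\ref{thm:amenable}. The regular group $\mathbb{Q}$ is amenable
and has no proper subgroup of finite index, but over $\mathbb{C}$ its
algebra has non-trivial class group, by Theorem~\ref{thm:class}.
Amenability, on the other hand, is not necessary for $A(G)$ to be
polynomial, since Gilbey's theorem applies to $H\mathbin{\mathrm{Wr}}A$
for every oligomorphic~$H$. We do not know a condition on a general
oligomorphic group which is equivalent to its algebra being polynomial.

\end{document}
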